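\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\newcommand{\T}{\mathcal{T}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Coincidences of torsor structures on spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex $q$ of a ribbon graph determines two simply transitive actions of the Picard group on spanning trees, the rotor-routing action $\rho_q$ and the Bernardi action $\beta_q$. Ding and Shokrieh--Wright proved that a simple nonplanar ribbon graph has some vertex $q$ with $\rho_q\neq\beta_q$. We determine all equalities among these actions, for every ribbon graph, with multiple edges allowed, and every pair of base vertices. In particular, a nonplanar block forces $\rho_q\neq\beta_q$ at every vertex. We also prove that on a simple graph $\rho_q$ and $\beta_q$ commute only if they are equal. Examples show that the hypotheses of these results are needed.
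\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By the matrix-tree theorem, the Picard group $\Pic^0(G)$ of a finite connected graph $G$ has as many elements as the set $\T(G)$ of spanning trees. A ribbon structure on $G$ and a base vertex $q$ make $\T(G)$ a torsor for this group in two ways. One is the rotor-routing action $\rho_q$ of Holroyd et al.\ \cite{hlm}. The other is the action $\beta_q$ which Baker and Wang \cite{bw} built from a bijection of Bernardi \cite{ber}.

These actions detect planarity. Chan, Church, and Grochow \cite{ccg} showed that the actions $\rho_q$ are all equal exactly when the ribbon graph is planar. Baker and Wang showed the same for the actions $\beta_q$, and proved that $\rho_q=\beta_q$ in the planar case. Their conjectured converse is now a theorem.

\begin{Thm}[Ding \cite{ding}, Shokrieh and Wright \cite{sw}]
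Every simple nonplanar ribbon graph has a vertex $q$ with $\rho_q\neq\beta_q$.
\end{Thm}

Both papers reach the same conclusion for graphs with multiple edges that contain a nonplanar theta subgraph, called a proper witness pair in \cite{sw}. On the other hand, \cite{sw} gives a nonplanar ribbon graph on which the two actions agree at every vertex, and another on which they agree at one vertex and differ at a second. This leaves open on which graphs, and at which vertices, agreement takes place. T\'othm\'er\'esz \cite[Problem~4.6]{tot} has since asked for a finer relationship between the two actions in the nonplanar case.

We classify all equalities among the $2|V(G)|$ actions $\rho_v$ and $\beta_v$ of a loopless ribbon graph. Theorem~\ref{thm:mixed} decides when $\rho_p=\beta_q$, and Theorem~\ref{thm:same} decides when $\rho_p=\rho_q$ and when $\beta_p=\beta_q$. For a single base vertex the answer (Corollary~\ref{cor:one}) is as follows. We have $\rho_q=\beta_q$ if and only if
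\begin{itemize}
\item every block of $G$ is planar, and
\item whenever the edges of two blocks $A$ and $B$ interlace at a vertex $c$ which is not the vertex of $A$ nearest to $q$, the edges of $A$ cut the edges of $B$ at $c$ into exactly two groups, and these have the same multiset of other endpoints.
\end{itemize}
Thus the hypothesis of \cite{sw} on proper witness pairs gives disagreement at every vertex, and we obtain the exact list of multigraphs for which the Baker--Wang statement fails (Corollary~\ref{cor:all}). On a simple $3$-connected nonplanar ribbon graph, all $2|V(G)|$ actions are distinct (Corollary~\ref{cor:three}).

Two unequal actions might still differ only by an automorphism of $\Pic^0(G)$; this happens exactly when they commute. Theorem~\ref{thm:commute} rules this out for $\rho_q$ and $\beta_q$ on all simple graphs, and on all multigraphs in which no block consists of two or more parallel edges alone. We finish with examples. The proofs rest on an identity: in suitable coordinates, the sum of the two torsors does not depend on the base vertex, in any genus (Proposition~\ref{prop:sum}).

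Several of our tools come from earlier work. Our coordinates for rotor-routing are a version of the angles of Chan et al.\ \cite{dual}; see also \cite{tot2}. Lemma~\ref{lem:cut} is a form of \cite[Lemma~5.3]{bw}, and the connectivity of spanning trees under leaf moves appears in work of Ganguly and McDonough \cite{gm}. Comparing the tours of two trees that differ in one edge is the method of \cite{bw,ding,sw}. The splitting of the Picard group at a cut vertex, and the doubled class that occurs in Lemma~\ref{lem:cross}, were used for simple graphs by Ding \cite{ding}.

\section{Background and terminology}\label{sec:background}

Our graphs are finite, connected and loopless, and have at least one edge. They may have parallel edges, and are \emph{simple} if they have none. A path has no repeated vertex, and two parallel edges form a cycle. A \emph{dart} is an oriented edge. We write $\bar h$ for the reverse of a dart $h$, and $H(v)$ for the set of darts with tail $v$, which we call the darts \emph{at} $v$.

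A \emph{ribbon structure} is a permutation $\sigma$ of the darts whose cycles are the sets $H(v)$. It embeds $G$ cellularly in a closed oriented surface, and $G$ is \emph{planar} if this surface is a sphere. Subgraphs inherit the cyclic orders, and planarity always refers to the ribbon structure. For $h,k\in H(v)$, the \emph{interval} $(h,k]$ is $\{\sigma h,\sigma^2h,\dots,k\}$; it is empty if $h=k$.

For $T\in\T(G)$ and $v\neq q$, let $T_q(v)$ be the first dart of the path in $T$ from $v$ to $q$.

We call $G$ \emph{$2$-connected} if $G-v$ is connected for every vertex $v$. This includes all graphs with two vertices. A \emph{block} is a maximal $2$-connected subgraph. We use the following standard facts.
\begin{enumerate}
\item[(B1)] The blocks partition the edges, and two blocks share at most one vertex. Restriction $T\mapsto(T_B)_B$ is a bijection from $\T(G)$ to $\prod_B\T(B)$.
\item[(B2)] All paths from a vertex $v$ to a block $B$ first meet $B$ in the same vertex, which we denote $v_B$. If distinct blocks $A,B$ share a vertex $c$ and $v_A\neq c$, then $v\notin B$ and $v_B=c$.
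\item[(B3)] The paths from $p$ to $q$ are obtained by choosing a path from $p_B$ to $q_B$ in each block $B$ with $p_B\neq q_B$, and concatenating.
\item[(B4)] For $c\neq q$ there is exactly one block $A$ containing $c$ with $q_A\neq c$, and $T_q(c)$ is the first dart of the path in $T_A$ from $c$ to $q_A$. Since $A-c$ is connected, each dart of $A$ at $c$ equals $T_q(c)$ for some $T$ such that $c$ is a leaf of $T_A$.
\end{enumerate}

\section{Witnesses and crossings}\label{sec:witness}

Let $C$ be an oriented cycle. At each vertex of $C$, its two edges divide the remaining darts into those on the left and those on the right. A \emph{witness} for $C$ is a path or cycle which leaves $C$ on one side, returns on the other, and is otherwise disjoint from $C$. A ribbon graph is planar if and only if no cycle has a witness \cite[Section~3]{ccg}.

\begin{Definition}
A \emph{theta} is a union of three internally disjoint paths joining two distinct vertices, its \emph{poles}. It is \emph{twisted} if the three paths have the same cyclic order at both poles.
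\end{Definition}

A theta is twisted exactly when one, and hence each, of its paths is a witness for the cycle formed by the other two. So twisted thetas correspond to the proper witness pairs of \cite{sw} and to the subgraphs of type I of \cite{ding}. Every theta lies in a block.

\begin{Lemma}\label{lem:theta}
A $2$-connected ribbon graph is nonplanar if and only if it contains a twisted theta.
\end{Lemma}

\begin{proof}
A twisted theta provides a witness. Conversely, let $P$ be a witness for a cycle $C$. We may assume that $P$ is a cycle meeting $C$ in a single vertex $z$. Let $Q$ be a shortest path in $G-z$ from $P-z$ to $C-z$. One of the two arcs of $P$ from $z$ to the start of $Q$ leaves $C$ on the side opposite to that on which $Q$ arrives. This arc followed by $Q$ is a witness with distinct ends.
\end{proof}

\begin{Lemma}\label{lem:poles}
Let $p\neq q$, and suppose that every twisted theta of $G$ has poles $p$ and $q$. Let $\Theta=P_1\cup P_2\cup P_3$ be a twisted theta.
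\begin{enumerate}
\item[(a)] No two of the paths $P_i$ meet the same component of $G-\{p,q\}$.
\item[(b)] Every theta which has $p$ as a pole and uses the same three darts at $p$ as $\Theta$ is twisted.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Otherwise, after relabeling, some path $R$ joins an interior vertex of $P_1$ to an interior vertex $y$ of $P_2$ and is otherwise disjoint from $\Theta$. The ends of $P_1$ lie on opposite sides of $C=P_2\cup P_3$. Hence one of the two pieces of $P_1$, followed by $R$, is a witness for $C$. This gives a twisted theta with pole $y\notin\{p,q\}$, a contradiction.

(b) Let $K_i$ be the component of $G-\{p,q\}$ containing the interior of $P_i$, with $K_i=\emptyset$ if $P_i$ is an edge. By (a) the $K_i$ are disjoint. Let $P_1'\cup P_2'\cup P_3'$ be the second theta, where $P_i'$ and $P_i$ start with the same dart. The path $P_i'$ stays in $K_i$ until it meets $q$. If the second pole were not $q$, two of the $P_i'$ would avoid $q$, and that pole would lie in two of the $K_i$. So the second pole is $q$, and the interior of $P_i'$ lies in $K_i$. We may therefore replace the paths one at a time, and it suffices to show that $P_1'\cup P_2\cup P_3$ is twisted.

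If it is not, then $P_1$ and $P_1'$ arrive at $q$ on opposite sides of $P_2\cup P_3$. In particular $K_1\neq\emptyset$. Using a spanning tree of $K_1$, choose a vertex $y\in K_1$ and three internally disjoint paths from $y$ with interiors in $K_1$: a path $Q$ to $p$, and paths $R,R'$ to $q$ ending with the last edges of $P_1,P_1'$. The two thetas $R\cup R'\cup(Q\cup P_j)$, for $j=2,3$, have poles $y$ and $q$. Their cyclic orders agree at $y$ and are opposite at $q$. So one of them is twisted, a contradiction.
\end{proof}

The other source of nonplanarity is the way in which blocks meet.

\begin{Definition}\label{def:cross}
Let $A$ and $B$ be distinct blocks sharing a vertex $c$. The darts of $A$ cut the cyclic order at $c$ into arcs. A \emph{run} is a nonempty set consisting of all darts of $B$ in one arc. The blocks \emph{cross} at $c$ if there are at least two runs. We say that $A$ \emph{bisects} $B$ if there are exactly two runs and they have the same multiset of heads.
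\end{Definition}

Crossing is symmetric, since it says that two darts of $A$ alternate with two darts of $B$. Bisecting is not symmetric. A block can be bisected only if it has parallel edges.

If a cycle and its witness lie in different blocks, then these blocks cross. Hence a nonplanar ribbon graph has a nonplanar block or a pair of crossing blocks.

\section{Divisors on graphs}\label{sec:divisors}

The group $\Div(G)$ of \emph{divisors} is free abelian on symbols $(v)$ for $v\in V(G)$. For a dart $h$ from $u$ to $v$ put $\partial h=(v)-(u)$, and for a set $X$ of darts put $\partial X=\sum_{h\in X}\partial h$.

A \emph{chain} is an integer function $x$ on darts with $x(\bar h)=-x(h)$. Put $\partial x=\sum x(h)\,\partial h$, where the sum takes one dart from each edge. A function $f\colon V(G)\to\mathbb Z$ gives the chain $df$ whose value on a dart from $u$ to $v$ is $f(v)-f(u)$. The divisors $\partial df$ are called \emph{principal}, and we write $D\sim D'$ if $D-D'$ is principal. The classes $[D]$ of divisors with coefficient sum $d$ form the set $\Pic^d(G)$. Note that $\partial H(v)\sim0$ for every $v$. The group $\Pic^0(G)$ is generated by the classes $[\partial h]$, with $h$ ranging over the darts of any connected spanning subgraph.

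\begin{Lemma}\label{lem:cut}
Let $x$ be a chain with values in $\{0,\pm1\}$, and suppose $\partial x=\partial df$. Then $df(h)\in\{0,x(h)\}$ for every dart $h$.
\end{Lemma}

\begin{proof}
Pairing $f$ with the zero divisor $\partial(x-df)$ gives $\sum df(h)\,(x(h)-df(h))=0$. Each term is at most $0$, since $df(h)$ is an integer and $|x(h)|\le1$. So each term vanishes.
\end{proof}

\begin{Lemma}\label{lem:star}
Let $G$ be $2$-connected.
\begin{enumerate}
\item[(a)] For $X,Y\subseteq H(z)$, we have $\partial X\sim\partial Y$ if and only if $\partial X=\partial Y$ or $\{X,Y\}=\{\emptyset,H(z)\}$.
\item[(b)] Let $h$ be a dart from $z$ to $w$. Suppose that $h\in X\subseteq H(z)$, that $\bar h\in Y\subseteq H(w)$, and that $\partial X+\partial Y\sim0$. Then for each component $K$ of $G-\{z,w\}$, the set $X$ contains all or none of the darts from $z$ to $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
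Regard a set $X$ of darts as the chain $k\mapsto 1_X(k)-1_X(\bar k)$.

(a) Sufficiency is clear. For necessity, apply Lemma~\ref{lem:cut} to $x=X-Y$. The function $f$ is constant on the connected graph $G-z$, so $df$ takes a single value $\kappa$ on $H(z)$. If $\kappa=0$, then $\partial X=\partial Y$. Otherwise $x=\kappa=\pm1$ on all of $H(z)$.

(b) Apply Lemma~\ref{lem:cut} to $x=X+Y$. Since $x(h)=0$, we have $f(z)=f(w)$. Also $f$ is constant on $K$. So $df$ takes a single value $\kappa$ on the darts from $\{z,w\}$ to $K$. If $\kappa\neq0$, then $x$ is nonzero on all these darts. If $\kappa=0$, then $\partial x=\partial df$ vanishes at every vertex of $K$, so no dart of $X\cup Y$ has its head in $K$.
\end{proof}

For a block $B$, define $\pi_B\colon\Div(G)\to\Div(B)$ by $(v)\mapsto(v_B)$. Then $\pi_B\partial h=\partial h$ if $h$ lies in $B$, and $\pi_B\partial h=0$ otherwise. A chain has the form $df$ exactly when its restriction to each block does. So the maps $\pi_B$ descend to divisor classes and induce an isomorphism
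\[\Pic^0(G)\cong\bigoplus_B\Pic^0(B),\]
which we treat as an identification.

\section{Bernardi and rotor-routing torsors}\label{sec:torsors}

\subsection{Bernardi torsor}
Let $S$ be a subtree of $G$, not necessarily spanning and possibly a single vertex. For a dart $h$ with tail in $S$, put $\tau_S(h)=\sigma\bar h$ if the edge of $h$ lies in $S$, and $\tau_S(h)=\sigma h$ otherwise. This is the walk around $S$. It permutes the darts with tail in $S$ in a single cycle, called the \emph{tour} of $S$ \cite{ber}. Induction on the size of a branch gives the following familiar property.
\begin{enumerate}
\item[(T)] After a dart $h$ of an edge $e\in S$, the tour visits exactly the darts with tail in the component of $S-e$ containing the head of $h$, and then continues with $\sigma h$.
\end{enumerate}

Let $T\in\T(G)$ and $s\in H(q)$, and start the tour of $T$ at $s$. For each edge outside $T$, take the tail of whichever of its two darts comes first. The sum of these vertices is a divisor $\beta_{(q,s)}(T)$ of degree $g=|E(G)|-|V(G)|+1$. The map $T\mapsto[\beta_{(q,s)}(T)]$ is a bijection $\T(G)\to\Pic^g(G)$ \cite{ber,bw}. The Bernardi action $\beta_q$ is obtained by transporting the translation action of $\Pic^0(G)$ along this bijection. It does not depend on $s$ \cite[Theorem~4.1]{bw}.

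\subsection{Rotor-routing torsor}
Given $T$, give each vertex $u\neq q$ the rotor $T_q(u)$, and put a chip on a vertex $v$. In one step, the rotor $h$ at the position of the chip is replaced by $\sigma h$, and the chip moves along $\sigma h$. The chip eventually reaches $q$, and the rotors then form a spanning tree $T'$ directed towards $q$. The rule $\rho_q([(v)-(q)],T)=T'$ defines a simply transitive action of $\Pic^0(G)$ \cite[Section~3]{hlm}.

An \emph{angle function} is a map $a$ from darts to $\Pic^0(G)$ such that
\[a(h)-a(\sigma^{-1}h)=[\partial h]\qquad\text{for every dart }h.\]
Angle functions exist because $\partial H(v)\sim0$. We fix one, so that $a(k)-a(h)=[\partial(h,k]]$ for $h,k\in H(v)$. Put
\[r_q(T)=-\sum_{v\neq q}a(T_q(v)).\]
A step of rotor-routing adds $[\partial\sigma h]$ both to the class of the chip and to the sum of $a$ over the rotors. Therefore
\begin{equation}\label{eq:r}
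r_q(\rho_q([D],T))=r_q(T)+[D]
\end{equation}
for $D=(v)-(q)$, and hence for all $D$ of degree $0$. In particular $r_q\colon\T(G)\to\Pic^0(G)$ is a bijection.

\subsection{Comparison of torsor structures}
For $s\in H(q)$, put
\[b_q(T)=[\beta_{(q,s)}(T)+(q)]-a(\sigma^{-1}s)\in\Pic^{g+1}(G).\]
This is a translate of the Bernardi bijection, so
\begin{equation}\label{eq:b}
b_q(\beta_q([D],T))=b_q(T)+[D].
\end{equation}

\begin{Proposition}\label{prop:sum}
For every spanning tree $T$ of a ribbon graph, the class $b_q(T)+r_q(T)$ depends neither on $q$ nor on $s$.
\end{Proposition}

\begin{proof}
The tour of $T$ visits all darts, so it suffices to replace $s$ by $\tau_T(s)$.

Suppose that the edge of $s$ is not in $T$. Then $\tau_T(s)=\sigma s$, and $q$ is unchanged. This edge is now first met as $\bar s$, so the Bernardi divisor increases by $\partial s$. The term $a(\sigma^{-1}s)$ increases by $[\partial s]$, and these changes cancel.

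Suppose that the edge of $s$ is in $T$, and let $v$ be the head of $s$. Then $\tau_T(s)=\sigma\bar s$, and the Bernardi divisor is unchanged. Thus
\[b_v(T)-b_q(T)=[\partial s]-a(\bar s)+a(\sigma^{-1}s)=a(s)-a(\bar s).\]
On the other hand $T_v(q)=s$ and $T_q(v)=\bar s$, while $T_v$ and $T_q$ agree at all other vertices. So $r_v(T)-r_q(T)=a(\bar s)-a(s)$.
\end{proof}

For functions $F,F'$ from $\T(G)$ to divisor classes, write $F\equiv F'$ if $F-F'$ is constant. By \eqref{eq:r}, \eqref{eq:b} and transitivity, two of our actions are equal exactly when their coordinate functions differ by a constant. For instance,
\[\rho_p=\beta_q\quad\Longleftrightarrow\quad r_p\equiv b_q.\]

Put $\omega(h)=a(h)-a(\bar h)$, and extend $\omega$ additively to oriented paths and cycles.

\begin{Lemma}\label{lem:cycles}
Let $\varphi$ be a homomorphism from $\Pic^0(G)$ to an abelian group. Then $\varphi\circ(r_p-r_q)$ is constant if and only if $\varphi(\omega(C))=0$ for every cycle $C$ lying in a block $A$ with $p_A\neq q_A$.
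\end{Lemma}

\begin{proof}
The rotors $T_p$ and $T_q$ differ only along the path $P$ from $p$ to $q$ in $T$, and $r_p(T)-r_q(T)=\omega(P)$. Every path from $p$ to $q$ lies in a spanning tree. By (B3), the function is therefore constant exactly when, for each block $A$ with $p_A\neq q_A$, all paths from $p_A$ to $q_A$ give the same value of $\varphi\omega$.

This holds if $\varphi\omega$ vanishes on the cycles of $A$. Conversely, let $C$ be a cycle of $A$. By Menger's theorem there are two disjoint, possibly trivial, paths from $\{p_A,q_A\}$ to $C$, each meeting $C$ only in its last vertex. Together with the two arcs of $C$ they form two paths from $p_A$ to $q_A$, whose values of $\omega$ differ by $\pm\omega(C)$.
\end{proof}

We will also use the following result.

\begin{Theorem}[{\cite[Theorem~2]{ccg}}]\label{thm:ccg}
The actions $\rho_q$, for $q\in V(G)$, are all equal if and only if $G$ is planar.
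\end{Theorem}

\section{Two-connected graphs and leaf moves}\label{sec:twoconn}

In this section $G$ is $2$-connected. Let $z$ be a vertex and $S$ a spanning tree of $G-z$. For $h\in H(z)$, let $S+h$ be the spanning tree of $G$ obtained by adding the edge of $h$. Passing from $S+h$ to $S+k$, where $h,k\in H(z)$, is a \emph{leaf move at $z$}. We first give a short proof that such moves suffice to test agreement; compare \cite{gm}.

\begin{Lemma}\label{lem:leaf}
Fix a vertex $q$. Any two spanning trees are connected by a sequence of leaf moves at vertices other than $q$.
\end{Lemma}

\begin{proof}
For a subtree $R$ containing $q$, let $\T_R$ be the set of spanning trees containing $R$. We show by downward induction on the size of $R$ that any two members of $\T_R$ are connected. This is trivial if $R$ is spanning. Otherwise $\T_R$ is the union of the sets $\T_{R+e}$, where $e$ has exactly one end in $R$, and the claim holds for each of these.

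If $e$ and $e'$ have different outer ends, then $R+e+e'$ is a tree, so $\T_{R+e}$ meets $\T_{R+e'}$. This proves the claim if at least two outer ends occur. If only one outer end $z$ occurs, then $R$ spans $G-z$, because $G-z$ is connected. The members of $\T_R$ then differ by leaf moves at $z$.
\end{proof}

The tour of $S$ meets the darts $\bar h$, for $h\in H(z)$, in some cyclic order. Let $\sigma_S$ be the cyclic permutation of $H(z)$ given by the \emph{reverse} of this order, and write $(h,k]_S$ for its intervals. Note that $\sigma_S$ does not depend on the ribbon structure at $z$. The next lemma shows that $\sigma_S$ plays the same role for the Bernardi action as $\sigma$ does for rotor-routing.

\begin{Lemma}\label{lem:move}
For $q\neq z$ and $h,k\in H(z)$,
\begin{align*}
r_q(S+k)-r_q(S+h)&=-[\partial(h,k]],\\
b_q(S+k)-b_q(S+h)&=-[\partial(h,k]_S].
\end{align*}
\end{Lemma}

\begin{proof}
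The first formula holds because only the rotor at $z$ changes.

For the second, start the tour of $S$ at $s\in H(q)$, and number the darts at $z$ so that the tour meets $\bar h_1,\dots,\bar h_d$ in this order. The tour of $S+h_i$ is obtained by inserting all darts at $z$ directly after $\bar h_i$. So the edge of $h_j$ contributes the head of $h_j$ if $j<i$, and contributes $z$ if $j>i$. The contributions of edges not incident to $z$ do not depend on $i$. Hence
\[\beta_{(q,s)}(S+h_i)=D_0+\sum_{j<i}\partial h_j\]
with $D_0$ independent of $i$. Replacing $h_{i+1}$ by $\sigma_Sh_{i+1}=h_i$ adds $-\partial h_i$. Replacing $h_1$ by $\sigma_Sh_1=h_d$ adds $\sum_{j<d}\partial h_j\sim-\partial h_d$. Summing these steps gives the formula.
\end{proof}

Three distinct darts at $z$, together with the smallest subtree of $S$ containing their heads, form a theta with pole $z$. We call it their \emph{$S$-theta}. Every theta with pole $z$ is an $S$-theta for some $S$, since deleting $z$ from it leaves a tree in the connected graph $G-z$.

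\begin{Lemma}\label{lem:order}
The $S$-theta of three darts is twisted if and only if $\sigma$ and $\sigma_S$ put them in opposite cyclic orders. Consequently, $z$ is a pole of no twisted theta if and only if $\sigma_S=\sigma|_{H(z)}$ for every $S$.
\end{Lemma}

\begin{proof}
By (T), the tour of $S$ meets the three reversed darts in the cyclic order in which the corresponding paths leave the other pole. The order $\sigma_S$ is the reverse of this. The last statement follows because a cyclic order is determined by its restrictions to triples.
\end{proof}

\begin{Theorem}\label{thm:twoconn}
Let $p$ and $q$ be vertices, possibly equal, of a $2$-connected ribbon graph $G$. Then $\rho_p=\beta_q$ if and only if every twisted theta has poles $p$ and $q$. In particular, for each vertex $q$, we have $\rho_q=\beta_q$ if and only if $G$ is planar.
\end{Theorem}

\begin{proof}
We may assume that $G$ is not a single edge, so that all degrees are at least $2$. Put $\varepsilon=b_q-r_p$. For $z\notin\{p,q\}$ and $h\in H(z)$, Lemma~\ref{lem:move} gives
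\[\varepsilon(S+h)-\varepsilon(S+\sigma^{-1}h)=-[\partial X],\qquad X=(\sigma^{-1}h,h]_S\setminus\{h\}.\]
Since $X\neq H(z)$, Lemma~\ref{lem:star}(a) shows that this vanishes exactly when $X$ is empty, that is, when $\sigma_S^{-1}h=\sigma^{-1}h$. By Lemma~\ref{lem:order}, all leaf moves at $z$ preserve $\varepsilon$ if and only if $z$ is a pole of no twisted theta. This proves necessity. With Lemmas~\ref{lem:leaf} and~\ref{lem:theta}, it also proves the theorem when $p=q$.

Now let $p\neq q$, and suppose that every twisted theta has poles $p$ and $q$. By Lemma~\ref{lem:leaf}, it remains to show that leaf moves at $p$ preserve $\varepsilon$. By Lemmas~\ref{lem:poles}(b) and~\ref{lem:order}, the cyclic order $\sigma_S$ on $H(p)$ is the same for all spanning trees $S$ of $G-p$. Let $G'$ be the ribbon graph obtained by using this order at $p$ and keeping the orders at all other vertices.

By Lemma~\ref{lem:order}, no twisted theta of $G'$ has $p$ as a pole. Any other theta is twisted in $G'$ only if it is twisted in $G$, which the hypothesis excludes. Hence $G'$ is planar. Choose an angle function for $G'$ which agrees with $a$ outside $H(p)$, and mark the coordinates of $G'$ with primes. Theorem~\ref{thm:ccg} and the case of equal base vertices give
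\[b_q'\equiv r_q'\equiv r_p'=r_p.\]
Finally, Lemma~\ref{lem:move} shows that a leaf move at $p$ changes $b_q$ and $b_q'$ by the same amount. So it preserves $b_q-r_p$.
\end{proof}

\section{Graphs with cut vertices}\label{sec:general}

Now let $G$ be arbitrary. For a block $B$, the restriction of $\pi_Ba$ to the darts of $B$ is an angle function for $B$. Let $r^B_v$ and $b^B_v$ be the resulting coordinates on $\T(B)$, regarded as functions of $T$ through $T_B$. Define
\[\mu^B_q(T)=\begin{cases}\pi_Ba(T_q(q_B))&\text{if }q\notin B,\\ 0&\text{if }q\in B.\end{cases}\]
When $q\notin B$, fact (B4) shows that $\mu^B_q$ depends only on $T_A$, where $A$ is the block which contains $q_B$ and has $q_A\neq q_B$. In particular $\mu^B_q$ never depends on $T_B$.

\begin{Lemma}\label{lem:blocks}
We have $\pi_Br_q\equiv r^B_{q_B}-\mu^B_q$ and $\pi_Bb_q\equiv b^B_{q_B}+\mu^B_q$.
\end{Lemma}

\begin{proof}
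Put $c=q_B$. For $v\notin B$, the function $\pi_Ba$ is constant on $H(v)$. For $v\in B$ other than $c$, we have $T_q(v)=(T_B)_c(v)$. The only remaining term of $\pi_Br_q$ is $-\mu^B_q$. This proves the first formula.

Start the tour of $T$ at a dart of $B$ at $c$. By (T), deleting the darts outside $B$ leaves the tour of $T_B$. Every other block has a fixed number of edges outside $T$, and $\pi_B$ sends all its vertices to a single vertex. Hence $\pi_Bb_c\equiv b^B_c$. Proposition~\ref{prop:sum} gives $b_q=b_c+r_c-r_q$, and the second formula now follows from the first.
\end{proof}

\begin{Lemma}\label{lem:cross}
Let $A$ and $B$ be distinct blocks.
\begin{enumerate}
\item[(a)] If they share a vertex $c$, then $\pi_Ba$ is constant on the darts of $A$ at $c$ if and only if $A$ and $B$ do not cross.
\item[(b)] If they share a vertex $c$, then $2\pi_Ba$ is constant on the darts of $A$ at $c$ if and only if $A$ and $B$ do not cross or $A$ bisects $B$.
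\item[(c)] We have $\pi_B\omega(C)=0$ for all cycles $C$ of $A$ if and only if $A$ and $B$ do not cross.
\end{enumerate}
\end{Lemma}

\begin{proof}
From one dart of $A$ at $c$ to the next, $\pi_Ba$ increases by $[\partial X]$, where $X$ is the set of darts of $B$ between them. So constancy in (a) means that $[\partial X]=0$ for every run $X$, and constancy in (b) means that $2[\partial X]=0$ for every run $X$.

Let $X$ be a run, and let $Y$ be its complement among the darts of $B$ at $c$. Then $[\partial Y]=-[\partial X]$ in $\Pic^0(B)$. By Lemma~\ref{lem:star}(a), we have $[\partial X]=0$ exactly when $Y=\emptyset$, which proves (a). By the same lemma, $2[\partial X]=0$ exactly when $Y=\emptyset$ or $\partial X=\partial Y$. The last equation says that $X$ and $Y$ have the same multiset of heads. It forces $|X|=|Y|$, so it holds for every run exactly when $A$ bisects $B$. This proves (b).

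For (c), write $\omega(C)=\sum_{v\in C}(a(k_v)-a(h_v))$, where $k_v$ and $h_v$ are the forward and backward darts of $C$ at $v$. The map $\pi_B$ kills the terms with $v\notin B$, and at most one vertex $c$ of $A$ lies in $B$. Any two distinct darts of $A$ at $c$ lie on a cycle of $A$, so (c) follows from (a).
\end{proof}

We first compare two actions of the same kind.

\begin{Theorem}\label{thm:same}
For vertices $p$ and $q$ of a ribbon graph, the following are equivalent:
\begin{enumerate}
\item $\rho_p=\rho_q$;
\item $\beta_p=\beta_q$;
\item every block $A$ with $p_A\neq q_A$ is planar and crosses no other block.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:sum} gives $b_p-b_q=r_q-r_p$, so (1) and (2) are equivalent. By Lemma~\ref{lem:cycles}, (1) holds exactly when $\pi_B\omega$ vanishes on the cycles of $A$, for every block $B$ and every block $A$ with $p_A\neq q_A$. For $B\neq A$, this says that $A$ and $B$ do not cross, by Lemma~\ref{lem:cross}(c). For $B=A$, Lemma~\ref{lem:cycles} applied to the graph $A$ shows that it says that all rotor-routing actions of $A$ are equal. By Theorem~\ref{thm:ccg}, this means that $A$ is planar.
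\end{proof}

We can now prove our main result.

\begin{Theorem}\label{thm:mixed}
Let $p$ and $q$ be vertices, possibly equal, of a ribbon graph $G$. Then $\rho_p=\beta_q$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] In each block $B$, every twisted theta has poles $p_B$ and $q_B$.
\item[(ii)] For each ordered pair $(A,B)$ of blocks crossing at a vertex $c$, we have $p_A=q_A$, and either this vertex is $c$ or $A$ bisects $B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:blocks},
\[\pi_B(b_q-r_p)\equiv(b^B_{q_B}-r^B_{p_B})+(\mu^B_p+\mu^B_q).\]
The first summand depends only on $T_B$, and the second does not depend on $T_B$. So $\rho_p=\beta_q$ if and only if both summands are constant for every $B$. By Theorem~\ref{thm:twoconn}, the first summands are all constant exactly when (i) holds. We show that the second summands are all constant exactly when (ii) holds.

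Assume (ii), and fix $B$. If $\mu^B_p$ and $\mu^B_q$ are both constant, we are done. By symmetry, suppose that $\mu^B_p$ is not constant. Put $c=p_B$, so that $c\neq p$, and let $A$ be the block containing $c$ with $p_A\neq c$. By Lemma~\ref{lem:cross}(a), $A$ crosses $B$. Hence $q_A=p_A$ and $A$ bisects $B$. By (B2) and (B4), we have $q\notin B$, $q_B=c$ and $T_q(c)=T_p(c)$. Thus $\mu^B_p+\mu^B_q=2\pi_Ba(T_p(c))$, which is constant by Lemma~\ref{lem:cross}(b).

Conversely, assume that the second summands are constant, and let $A$ and $B$ cross at $c$. If $p_A=q_A=c$, there is nothing to prove, so by symmetry assume that $p_A\neq c$. Then $\mu^B_p=\pi_Ba(T_p(c))$. By (B4) and Lemma~\ref{lem:cross}(a), this is a nonconstant function of $T_A$. So $\mu^B_q$ must also depend on $T_A$. This forces $q_B=c$ and $q_A\neq c$, and therefore
\[\pi_Ba(T_p(c))+\pi_Ba(T_q(c))=\kappa\]
for some class $\kappa$ and all $T$. Taking $c$ to be a leaf of $T_A$ gives $2\pi_Ba(h)=\kappa$ for every dart $h$ of $A$ at $c$. By Lemma~\ref{lem:cross}(b), $A$ bisects $B$.

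It follows also that $\mu^B_p+\mu^B_q=\kappa=2\mu^B_q$, so $\mu^B_p=\mu^B_q$. Since $p_B=q_B$, Lemma~\ref{lem:blocks} shows that $\pi_B(r_p-r_q)$ is constant. If $p_A\neq q_A$, then Lemmas~\ref{lem:cycles} and~\ref{lem:cross}(c) would imply that $A$ and $B$ do not cross. Hence $p_A=q_A$.
\end{proof}

Taking $p=q$ and using Lemma~\ref{lem:theta}, we get the criterion stated in the introduction.

\begin{Corollary}\label{cor:one}
We have $\rho_q=\beta_q$ if and only if every block is planar and, whenever blocks $A$ and $B$ cross at a vertex other than $q_A$, the block $A$ bisects $B$. In particular, if $G$ contains a twisted theta, then $\rho_q\neq\beta_q$ for every $q$.
\end{Corollary}

\begin{Corollary}\label{cor:all}
We have $\rho_q=\beta_q$ for all vertices $q$ if and only if every block is planar and any two crossing blocks bisect each other.
\end{Corollary}

\begin{proof}
Sufficiency is immediate from Corollary~\ref{cor:one}. For necessity, if $A$ and $B$ cross at $c$, apply that corollary to a vertex of $A-c$ and to a vertex of $B-c$.
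\end{proof}

A block of a simple graph cannot be bisected. So Corollary~\ref{cor:all}, with the remark at the end of Section~\ref{sec:witness}, contains the theorem of \cite{ding,sw}.

\begin{Corollary}\label{cor:three}
If $G$ is simple, $3$-connected and nonplanar, then the $2|V(G)|$ actions $\rho_v$ and $\beta_v$ are pairwise distinct.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:same} and Corollary~\ref{cor:one}, the only possible equality is $\rho_p=\beta_q$ with $p\neq q$. In that case every twisted theta has poles $p$ and $q$, and one exists by Lemma~\ref{lem:theta}. Since $G$ is simple, two of its paths have interior vertices. Since $G-\{p,q\}$ is connected, this contradicts Lemma~\ref{lem:poles}(a).
\end{proof}

\section{Commuting torsors}\label{sec:commute}

We say that $\rho_q$ and $\beta_q$ \emph{commute} if each permutation $\rho_q([D],\cdot)$ commutes with each permutation $\beta_q([D'],\cdot)$. A transitive abelian permutation group is its own centralizer. So the actions commute exactly when they give the same group of permutations of $\T(G)$. Equivalently, there is an automorphism $\alpha$ of $\Pic^0(G)$ with $\rho_q([D],\cdot)=\beta_q(\alpha[D],\cdot)$ for all $[D]$. By \eqref{eq:r} and \eqref{eq:b}, this says that
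\begin{equation}\label{eq:alpha}
b_q\equiv\alpha\circ r_q.
\end{equation}
Again we start with a single block.

\begin{Lemma}\label{lem:rigid}
Let $G$ be $2$-connected with at least three vertices. If an endomorphism $\alpha$ of $\Pic^0(G)$ satisfies \eqref{eq:alpha}, then $\alpha=\id$.
\end{Lemma}

\begin{proof}
Call a dart $h$ \emph{bad} if $\alpha[\partial h]\neq[\partial h]$. This depends only on the unordered pair of ends of $h$. We must show that no dart is bad.

For each $z\neq q$, fix a spanning tree $S=S(z)$ of $G-z$ as follows: for each component $K$ of $G-\{z,q\}$, take a spanning tree of $K$ and one edge from $K$ to $q$. By (T), the darts from $z$ to such a component are consecutive in $\sigma_S$. For $h\in H(z)$, put
\[X(h)=(\sigma^{-1}h,h]_S.\]
This is an interval of $\sigma_S$ which ends at $h$ and omits $\sigma^{-1}h$. Lemma~\ref{lem:move} and \eqref{eq:alpha} give
\begin{equation}\label{eq:X}
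\alpha[\partial h]=[\partial X(h)].
\end{equation}
By Lemma~\ref{lem:star}(a), $h$ is bad if and only if $X(h)\neq\{h\}$, that is, if and only if $\sigma^{-1}h\neq\sigma_S^{-1}h$.

Call a dart $h$ from $z\neq q$ to $w$ \emph{saturated} if, for each component $K$ of $G-\{z,w\}$, the set $X(h)$ contains all or none of the darts from $z$ to $K$.

\smallskip
\emph{Step 1. Let $h$ be a bad dart at $z\neq q$. Then the first dart of $X(h)$ is bad and differs from $h$. Moreover, $H(z)\setminus X(h)$ contains a bad dart.}

The first dart $k$ differs from $h$ because $X(h)\neq\{h\}$. It is bad because $\sigma_S^{-1}k=\sigma^{-1}h\neq\sigma^{-1}k$. The complement of $X(h)$ is $Y=(h,\sigma^{-1}h]_S$. If $Y$ had no bad dart, then $\sigma^{-1}$ would agree with $\sigma_S^{-1}$ on $Y$, and so would preserve $Y\cup\{h\}$. This set would then be all of $H(z)$, giving $X(h)=\{h\}$.

\smallskip
\emph{Step 2. Let $z\neq q$, and let $\Pi$ be the set of darts from $z$ to a neighbor $w$. If all darts of $\Pi$ are bad and saturated, then $|\Pi|=1$.}

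By \eqref{eq:X} and Lemma~\ref{lem:star}(a), the divisor $\partial X(h)$ is the same for all $h\in\Pi$. Hence $|X(h)\cap\Pi|$ does not depend on $h\in\Pi$. By saturation, neither does the set $U=X(h)\setminus\Pi$. Put $U'=H(z)\setminus(\Pi\cup U)$.

As $G$ is $2$-connected with at least three vertices, $\Pi\neq H(z)$. If $U$ were empty, then $\sigma_S^{-1}h\in X(h)\subseteq\Pi$ for all $h\in\Pi$. If $U'$ were empty, then $\sigma_Sh\in H(z)\setminus X(h)\subseteq\Pi$ for all $h\in\Pi$. Both are impossible, since $\sigma_S$ is a single cycle.

Choose $u\in U$, and order $H(z)$ linearly according to $\sigma_S$, starting from a dart of $U'$. For $h\in\Pi$, the set $X(h)$ is an interval of this linear order which contains $u$ and ends at $h$. So all of $\Pi$ comes after $u$, and $X(h)\cap\Pi=\{k\in\Pi:k\le h\}$. The size of this set does not depend on $h$, so $|\Pi|=1$.

\smallskip
\emph{Step 3. Every bad dart has $q$ as an end.}

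Suppose that $h$ is a bad dart from $z$ to $w$ with $z,w\neq q$. By \eqref{eq:X}, we have $\partial X(h)+\partial X(\bar h)\sim0$, so $h$ is saturated by Lemma~\ref{lem:star}(b). The same applies to every dart from $z$ to $w$, so by Step 2 the only such dart is $h$. The two bad darts from Step 1 therefore lead to components of $G-\{z,w\}$, and by saturation these components are different. Thus, for every such $h$, there is a bad dart $h'$ from $z$ to a component $K$ of $G-\{z,w\}$ with $q\notin K$.

Choose $h$, $h'$ and $K$ so that $K$ has as few vertices as possible. Let $w'\in K$ be the head of $h'$. Applying the previous paragraph to $h'$, we find a bad dart from $z$ to a component $K'$ of $G-\{z,w'\}$ with $q\notin K'$. Every component of $G-\{z,w\}$ has a neighbor of $w$, since $G-z$ is connected. So the vertices outside $K\cup\{z\}$ induce a connected subgraph. It contains $q$ and avoids $z$ and $w'$, so it is disjoint from $K'$. Hence $K'\subseteq K-w'$, contradicting minimality.

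\smallskip
\emph{Step 4. There are no bad darts.}

Otherwise, by Step 3, there is a vertex $z\neq q$ whose bad darts form the nonempty set $\Pi$ of all darts from $z$ to $q$. By Step 1, for each $h\in\Pi$ the first and last darts of $X(h)$ are distinct members of $\Pi$. The darts from $z$ to a component of $G-\{z,q\}$ are consecutive in $\sigma_S$ and avoid $\Pi$. So they lie all inside or all outside $X(h)$. Thus every dart of $\Pi$ is saturated while $|\Pi|\ge2$, contradicting Step 2.
\end{proof}

\begin{Theorem}\label{thm:commute}
Let $q$ be a vertex of a ribbon graph $G$, and suppose that $\rho_q$ and $\beta_q$ commute.
\begin{enumerate}
\item[(a)] Every block with at least three vertices is planar.
\item[(b)] If every block with two vertices is a single edge, and in particular if $G$ is simple, then $\rho_q=\beta_q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\alpha$ satisfy \eqref{eq:alpha}. Call a block $B$ a \emph{child} of a block $A$ if $q_B$ is a vertex of $A$ other than $q_A$. This makes the blocks into a rooted forest, whose roots are the blocks containing $q$. Let $N_A$ be the sum of the groups $\Pic^0(B)$ over the proper descendants $B$ of $A$.

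Suppose that $T$ and $T'$ agree outside $A$, and write $\delta F=F(T')-F(T)$. Abbreviate $r^A=r^A_{q_A}$ and $b^A=b^A_{q_A}$. Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:delta}
\delta r_q=\delta r^A-\sum_B\delta\mu^B_q,\qquad
\delta b_q=\delta b^A+\sum_B\delta\mu^B_q,
\end{equation}
where $B$ runs over the children of $A$.

(a) Fix $T$. Exactly $|N_A|$ spanning trees agree with $T$ outside the proper descendants of $A$. Applying \eqref{eq:delta} one block at a time, we see that passing to such a tree changes both $r_q$ and $b_q$ by elements of $N_A$. Since $r_q$ is injective, every element of $N_A$ occurs as a change of $r_q$. Hence $\alpha(N_A)\subseteq N_A$.

Applying $\pi_A$ to $\alpha(\delta r_q)=\delta b_q$ and using \eqref{eq:delta}, we now get $\pi_A\alpha(\delta r^A)=\delta b^A$. So the endomorphism $\pi_A\alpha$ of $\Pic^0(A)$ satisfies \eqref{eq:alpha} for the graph $A$ and the vertex $q_A$. If $A$ has at least three vertices, it is the identity by Lemma~\ref{lem:rigid}. Then $b^A\equiv r^A$, and $A$ is planar by Theorem~\ref{thm:twoconn}.

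(b) We show that $\alpha$ is the identity on each $\Pic^0(A)$. By induction from the leaves of the forest, we may assume that it is the identity on $N_A$. If $A$ is a single edge, then $\Pic^0(A)=0$. Otherwise $A$ has at least three vertices, so $\delta b^A=\delta r^A$ by the proof of (a). Then \eqref{eq:delta} yields
\begin{equation}\label{eq:lambda}
(\alpha-\id)(\delta r^A)=2\sum_B\delta\mu^B_q.
\end{equation}
Every element of $\Pic^0(A)$ has the form $\delta r^A$. So it suffices to show, for each child $B$, that $\pi_B(\alpha-\id)$ vanishes on $\Pic^0(A)$.

Let $h$ be a dart of $A$ whose tail $z$ is neither $q_A$ nor $q_B$. By Lemma~\ref{lem:move}, some leaf move at $z$ in $A$ has $\delta r^A=-[\partial h]$. This move does not change the path from $q_B$ to $q_A$, so $\delta\mu^B_q=0$. By \eqref{eq:lambda}, $\pi_B(\alpha-\id)$ kills $[\partial h]$. This covers every edge of $A$ except those joining $q_A$ to $q_B$. The edges covered form a connected spanning subgraph, since $A-\{q_A,q_B\}$ is nonempty and each of its components is adjacent to both $q_A$ and $q_B$. So their classes generate $\Pic^0(A)$.

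Thus $\alpha=\id$, and $\rho_q=\beta_q$.
\end{proof}

Combining this with Corollary~\ref{cor:all} strengthens the statement conjectured by Baker and Wang.

\begin{Corollary}
Every simple nonplanar ribbon graph has a vertex $q$ at which $\rho_q$ and $\beta_q$ do not commute. If the graph is $2$-connected, then every vertex has this property.
\end{Corollary}

\section{Examples}\label{sec:examples}

We close with examples that answer three questions.
\begin{enumerate}
\item Can $\rho_q=\beta_q$ hold at all vertices on surfaces of arbitrarily large genus?
\item Is $3$-connectivity needed in Corollary~\ref{cor:three}?
\item Are the restrictions on blocks with two vertices needed in Theorem~\ref{thm:commute}?
\end{enumerate}
In each case the answer is yes.

\begin{Example}
Glue two cycles at a vertex $c$ so that their edges alternate there. Corollary~\ref{cor:one} shows that $\rho_c=\beta_c$. At a vertex $q\neq c$ of one cycle, it shows that $\rho_q=\beta_q$ exactly when the other cycle has length $2$. The lengths $(2,2)$ and $(3,3)$ give the two bowtie graphs computed in \cite{sw}.

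More generally, join $c$ to each of $2n$ other vertices $v_i$ by two edges $e_i,e_i'$, and use the cyclic order $e_1,\dots,e_{2n},e_1',\dots,e_{2n}'$ at $c$. The surface is a $4n$-gon with opposite sides identified, so it has genus $n$. Any two blocks bisect each other. By Corollary~\ref{cor:all}, $\rho_q=\beta_q$ at every vertex.
\end{Example}

\begin{Example}
Let $G$ be a twisted theta with poles $p$ and $q$. It is $2$-connected and nonplanar, and it is simple if at most one of its paths is an edge. By Theorem~\ref{thm:twoconn}, $\rho_v\neq\beta_v$ for every vertex $v$, and yet $\rho_p=\beta_q$ and $\rho_q=\beta_p$.
\end{Example}

\begin{Example}
Join two vertices $p$ and $q$ by $m\ge3$ edges, indexed by $\mathbb Z/m\mathbb Z$. Use the cyclic order $i\mapsto i+1$ at $p$ and the cyclic order $i\mapsto i+k$ at $q$, where $k$ is prime to $m$. The spanning trees are the single edges. By Lemma~\ref{lem:move}, the generator $[(p)-(q)]$ acts as $i\mapsto i+1$ under $\rho_q$ and as $i\mapsto i-k$ under $\beta_q$. So the two actions always commute. They are equal only when $k=-1$ in $\mathbb Z/m\mathbb Z$, which is the planar case.
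\end{Example}

\end{document}
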